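\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\der}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\title[Convex hull recovery for the $p$-Laplacian]{A short proof of convex hull recovery for the $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brander, Harrach, Kar and Salo proved that boundary measurements for the $p$-conductivity equation determine the convex hull of any bounded measurable perturbation, of one sign, of a constant conductivity. We give a short self-contained proof. It uses one direct differentiation, Young's inequality, dominated convergence and Fatou's lemma. The same half-space test also yields their boundary determination theorem.
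\end{abstract}

\maketitle

\section{Introduction}

This note concerns the detection of an inclusion in a nonlinear conductor from measurements on its boundary. Let $\Omega\subset\R^n$, $n\geq2$, be bounded and open, and let $1<p<\infty$. Write $L^\infty_+(\Omega)$ for the bounded measurable functions with positive essential infimum. For a conductivity $\sigma\in L^\infty_+(\Omega)$, a boundary voltage $f$ induces the potential $v$ that solves
\begin{equation}\label{eq:pde}
\begin{cases}
\dive(\sigma\abs{\nabla v}^{p-2}\nabla v)=0 & \text{in } \Omega,\\
v=f & \text{on } \partial\Omega.
\end{cases}
\end{equation}
The Dirichlet--Neumann (DN) map $\Lambda_\sigma$ sends $f$ to the resulting boundary current. The background conductivity is $1$, and the inclusion is
\[
D=\supp(\sigma-1).
\]
Its essential convex hull $\conv D$ is the intersection of the closed half-spaces that contain $D$ up to a null set. Section~\ref{sec:prelim} has the precise definitions.

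Our aim is a simpler proof of the following theorem of Brander, Harrach, Kar and Salo \cite[Theorem 1.1]{BHKS}. As in that paper, nothing is assumed about the regularity of $\partial\Omega$, $D$ or $\sigma$.

\begin{theorem}\label{thm:main}
Let $\sigma\in L^\infty_+(\Omega)$, and assume that $\sigma\geq1$ a.e.\ or that $\sigma\leq1$ a.e. Then $\conv D$ can be reconstructed from $\Lambda_\sigma$, and $\Lambda_\sigma$ also determines which of the two inequalities holds.
\end{theorem}

The reconstruction is formula \eqref{eq:formula} below. It comes from a test for a single half-space, Theorem~\ref{thm:test}, which needs the sign condition only outside that half-space. For this reason the second theorem of \cite{BHKS}, which has a separate proof there, follows in a few lines.

\begin{theorem}\label{thm:boundary}
Assume that $\Omega$ is strictly convex and that $\sigma_1,\sigma_2\in C(\overline\Omega)$ are positive. If $\Lambda_{\sigma_1}=\Lambda_{\sigma_2}$, then $\sigma_1=\sigma_2$ on $\partial\Omega$.
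\end{theorem}

We next describe the earlier proofs and what is simplified here. Two proofs of Theorem~\ref{thm:main} are given in \cite{BHKS}, one by the monotonicity method and one by Ikehata's enclosure method \cite{Ikehata}. The latter had been adapted to \eqref{eq:pde}, for Lipschitz inclusions with a jump in the conductivity, by Brander, Kar and Salo \cite{BKS}. Both proofs quote a monotonicity inequality from \cite{BKS}, and both quote the properties of Wolff's exponential $p$-harmonic functions \cite{Wolff}. We follow the enclosure method and shorten it in two places.

The first is the construction of the test functions. In \cite{BHKS} the profile of a Wolff solution is defined by a nonlinear second order differential equation. The gradient bounds rest on the facts that its solutions are global, avoid the origin of the phase plane and are periodic; see \cite[Lemma 3.1]{SZ} and \cite[Lemma 3.1]{BKS}. We use neither this equation nor these facts. We write down a deformation of $e^{y_1}\sin y_2$ and differentiate it, which gives the $p$-Laplace equation and the gradient bounds together.

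The second is the passage to the convex hull. The enclosure proof in \cite{BHKS} introduces an essential support function and estimates an exponential integral. It then extracts a part of $D$ with uniform contrast and uniform distance from a hyperplane, distinguishes cases according to the sign of $\sigma-1$, and converts the support function back into the hull. The monotonicity proof uses Lebesgue's density theorem and the separation of convex sets. We replace these steps by one observation: the indicator function lies between two integrals that have the same limit, and this limit is zero exactly for the half-spaces that define $\conv D$.

Our two lemmas are known results, and we prove them in full so that no part of the work is left to a citation. The function in Lemma~\ref{lem:wolff} is Wolff's. Up to normalisation, the formula for it appears in the work of Qiu, Xu, Zhao and Zhou \cite[Section 2]{QXZZ}, who obtain it by integrating the second order equation in polar coordinates. Aronsson \cite{Aronsson} had earlier found analogous formulas for homogeneous $p$-harmonic functions in the plane. Lemma~\ref{lem:mono}, and the use of Young's inequality to prove it, are from \cite[Lemma 2.1]{BKS}. The contribution of this note is the shorter route through these ingredients.

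Among related results, Salo and Zhong \cite{SZ} first proved boundary determination, on $C^1$ domains. Smooth conductivities on smooth domains are now known to be determined in the interior; see \cite{CF} for $n=2$, and \cite{QXZZ} and its references for $n\geq3$. These theorems do not cover the measurable conductivities of Theorem~\ref{thm:main}.

Section~\ref{sec:prelim} contains the definitions and the two lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:enclosure}, and Theorem~\ref{thm:boundary} in Section~\ref{sec:boundary}.

\section{Notation and preliminaries}\label{sec:prelim}

All functions are real valued, $m$ is Lebesgue measure, and $\sigma\in L^\infty_+(\Omega)$.

\subsection{Essential support and convex hull}

For $\rho\in S^{n-1}$ and $t\in\R$ put
\[
H_{\rho,t}=\{x\in\R^n : x\cdot\rho\leq t\}.
\]
Let $O$ be the union of the open subsets of $\Omega$ in which $\sigma=1$ a.e. By definition,
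\[
D=\Omega\setminus O,
\qquad
\conv D=\bigcap\,\{H_{\rho,t} : m(D\setminus H_{\rho,t})=0\}.
\]
For every closed half-space $H$,
\begin{equation}\label{eq:support}
m(D\setminus H)=0
\quad\Longleftrightarrow\quad
\sigma=1 \text{ a.e.\ in } \Omega\setminus H.
\end{equation}
Indeed, countably many of the open sets above cover $O$, so $\sigma=1$ a.e.\ in $O$. This gives the forward implication. Conversely, if $\sigma=1$ a.e.\ in the open set $\Omega\setminus H$, then this set lies in $O$ and $D\setminus H$ is empty.

\subsection{The DN map, Wolff solutions and monotonicity}

Boundary values are elements of $X=W^{1,p}(\Omega)/W^{1,p}_0(\Omega)$. For $f\in X$, problem \eqref{eq:pde} has a unique weak solution $v\in W^{1,p}(\Omega)$, and $v$ minimises $\int_\Omega\sigma\abs{\nabla v}^p\der x$ in the class $f$; see \cite[Appendix]{SZ}. This standard fact is needed to define the DN map, and it is the only result on \eqref{eq:pde} that we quote. The map $\Lambda_\sigma\colon X\to X'$ is given by
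\[
(\Lambda_\sigma f,g)=\int_\Omega\sigma\abs{\nabla v}^{p-2}\nabla v\cdot\nabla\psi\der x,
\]
where $\psi$ is any representative of $g\in X$. In particular,
\[
(\Lambda_\sigma f,f)=\int_\Omega\sigma\abs{\nabla v}^p\der x.
\]

\begin{lemma}[Wolff solutions]\label{lem:wolff}
Let $k=(p-2)/(p-1)$. There is a function $U\in C^\infty(\R^2)$ such that
\[
e^{y_1-\abs{k}/2}\leq\abs{\nabla U(y)}\leq e^{y_1+\abs{k}/2}
\quad\text{and}\quad
\dive(\abs{\nabla U}^{p-2}\nabla U)=0
\quad\text{in } \R^2.
\]
\end{lemma}

\begin{proof}
Since $k<1$, the function $1-k\sin^2r$ has a positive lower bound, so its primitive vanishing at $0$ is a smooth diffeomorphism of $\R$. Let $\theta=\theta(y_2)$ be the inverse of this primitive. Then
\begin{equation}\label{eq:theta}
(1-k\sin^2\theta)\,\theta'=1.
\end{equation}
Define
\[
U=e^{\varphi}\sin\theta,\qquad \varphi=y_1-\frac k2\sin^2\theta.
\]
We have $\partial_1\varphi=1$ and $\partial_2\varphi=-k\theta'\sin\theta\cos\theta$. By \eqref{eq:theta},
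\[
\nabla U=e^\varphi\bigl(\sin\theta,\ (1-k\sin^2\theta)\,\theta'\cos\theta\bigr)=e^\varphi(\sin\theta,\cos\theta).
\]
Thus $\abs{\nabla U}=e^\varphi$, which proves the bounds, and
\[
\abs{\nabla U}^{p-2}\nabla U=e^{(p-1)\varphi}(\sin\theta,\cos\theta).
\]
The divergence of this field is
\[
(p-1)\,e^{(p-1)\varphi}\sin\theta\,\Bigl[1-\Bigl(k\cos^2\theta+\frac1{p-1}\Bigr)\theta'\Bigr].
\]
Since $1/(p-1)=1-k$, the coefficient of $\theta'$ in parentheses equals $1-k\sin^2\theta$. Hence the square bracket vanishes by \eqref{eq:theta}.
\end{proof}

For each $\rho\in S^{n-1}$ fix a unit vector $\rho^\perp$ orthogonal to $\rho$. For $t\in\R$ and $\tau>0$ let
\[
u_\tau(x)=\tau^{-1}U\bigl(\tau(x\cdot\rho-t),\ \tau x\cdot\rho^\perp\bigr),\qquad x\in\R^n.
\]
Then $\nabla u_\tau=(\partial_1U)\rho+(\partial_2U)\rho^\perp$. By Lemma~\ref{lem:wolff}, the field $\abs{\nabla u_\tau}^{p-2}\nabla u_\tau$ is smooth and divergence free in $\R^n$, and
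\begin{equation}\label{eq:gradient}
e^{-\abs{k}/2}\,e^{\tau(x\cdot\rho-t)}\leq\abs{\nabla u_\tau(x)}\leq e^{\abs{k}/2}\,e^{\tau(x\cdot\rho-t)}.
\end{equation}
As $\Omega$ is bounded, $u_\tau$ belongs to $W^{1,p}(\Omega)$ and is a weak solution there for the conductivity $1$. We denote its class in $X$ by $f_\tau$.

\begin{lemma}[Monotonicity inequality]\label{lem:mono}
Let $u$ be the weak solution with conductivity $1$ and boundary value $f\in X$. Then
\[
\int_\Omega w_-\abs{\nabla u}^p\der x
\leq\bigl((\Lambda_\sigma-\Lambda_1)f,f\bigr)
\leq\int_\Omega w_+\abs{\nabla u}^p\der x,
\]
where $w_-=(p-1)(1-\sigma^{-1/(p-1)})$ and $w_+=\sigma-1$.
\end{lemma}

\begin{proof}
Let $v$ solve \eqref{eq:pde}. The middle term equals
\[
\int_\Omega\sigma\abs{\nabla v}^p\der x-\int_\Omega\abs{\nabla u}^p\der x.
\]
The upper bound holds because $v$ minimises the first integral and $u$ is a competitor. For the lower bound, test the equation for $u$ with $v-u\in W^{1,p}_0(\Omega)$, and apply Young's inequality to the product of $\sigma^{1/p}\abs{\nabla v}$ and $\sigma^{-1/p}\abs{\nabla u}^{p-1}$:
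\begin{align*}
p\int_\Omega\abs{\nabla u}^p\der x
&=p\int_\Omega\abs{\nabla u}^{p-2}\nabla u\cdot\nabla v\der x\\
&\leq\int_\Omega\sigma\abs{\nabla v}^p\der x+(p-1)\int_\Omega\sigma^{-1/(p-1)}\abs{\nabla u}^p\der x.
\end{align*}
Rearranging gives the claim.
\end{proof}

We shall use only two properties of the weights $w_\pm$. They are essentially bounded, and at almost every point they have the same sign (positive, zero or negative) as $\sigma-1$.

\section{Enclosure method}\label{sec:enclosure}

The boundary values $f_\tau$ do not depend on $\sigma$, so the indicator function
\[
I_\rho(t,\tau)=\bigl((\Lambda_\sigma-\Lambda_1)f_\tau,f_\tau\bigr)
\]
can be computed from $\Lambda_\sigma$.

\begin{theorem}[Half-space test]\label{thm:test}
Let $\sigma\in L^\infty_+(\Omega)$ and $H=H_{\rho,t}$. Assume that $s(\sigma-1)\geq0$ a.e.\ in $\Omega\setminus H$ for some $s\in\{1,-1\}$. Then
\[
\lim_{\tau\to\infty}s\,I_\rho(t,\tau)=
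\begin{cases}
0 & \text{if } \sigma=1 \text{ a.e.\ in } \Omega\setminus H,\\
+\infty & \text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:mono}, $sI_\rho(t,\tau)$ lies between the two integrals
\[
\int_\Omega s\,w_\pm\abs{\nabla u_\tau}^p\der x.
\]
It therefore suffices to show that each of them has the stated limit. We split $\Omega$ along $\partial H$ and use \eqref{eq:gradient}.

In $\Omega\cap H$ the integrand is bounded uniformly in $\tau$, and it tends to zero away from the null set $\partial H$. This part of the integral tends to zero by dominated convergence.

In $\Omega\setminus H$ the integrand is nonnegative. It vanishes where $\sigma=1$ and tends to $+\infty$ where $\sigma\neq1$. So this part of the integral is zero if $\sigma=1$ a.e.\ in $\Omega\setminus H$, and otherwise it tends to $+\infty$ by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
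Theorem~\ref{thm:test} now applies to every half-space. Together with \eqref{eq:support}, it shows that $I_\rho(t,\tau)\to0$ if and only if $m(D\setminus H_{\rho,t})=0$. By the definition of $\conv D$,
\begin{equation}\label{eq:formula}
\conv D=\bigcap\,\Bigl\{H_{\rho,t} : \lim_{\tau\to\infty}I_\rho(t,\tau)=0\Bigr\}.
\end{equation}
To find the sign, take any $H_{\rho,t}$ disjoint from $\Omega$. If $\sigma=1$ a.e., then $I_\rho(t,\tau)\to0$. Otherwise the limit is $+\infty$ when $\sigma\geq1$ a.e.\ and $-\infty$ when $\sigma\leq1$ a.e.
\end{proof}

\section{Boundary determination}\label{sec:boundary}

This section is not needed for Theorem~\ref{thm:main}. It is a second application of the half-space test.

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Suppose that $\sigma_1(x_0)\neq\sigma_2(x_0)$ at some $x_0\in\partial\Omega$. After relabelling, $\sigma_1(x_0)<\gamma<\sigma_2(x_0)$ for a constant $\gamma>0$. By strict convexity there is $\rho\in S^{n-1}$ such that $x_0$ is the only maximum point of $x\cdot\rho$ in $\overline\Omega$. The compact sets $\overline\Omega\cap\{x\cdot\rho\geq t\}$ then decrease to $\{x_0\}$ as $t$ increases to $x_0\cdot\rho$. By continuity we can fix $t<x_0\cdot\rho$ so that
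\[
\sigma_1/\gamma<1<\sigma_2/\gamma
\]
in the nonempty open set $\Omega\setminus H_{\rho,t}$. By Theorem~\ref{thm:test}, the indicator function of $\sigma_1/\gamma$ tends to $-\infty$ and that of $\sigma_2/\gamma$ tends to $+\infty$. But these two functions coincide, because $\Lambda_{\sigma_j/\gamma}=\gamma^{-1}\Lambda_{\sigma_j}$ and $\Lambda_{\sigma_1}=\Lambda_{\sigma_2}$. This is a contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Aronsson}
G.~Aronsson.
Construction of singular solutions to the $p$-harmonic equation and its limit equation for $p=\infty$.
\emph{Manuscripta Math.}, 56(2):135--158, 1986.

\bibitem{BHKS}
T.~Brander, B.~Harrach, M.~Kar, and M.~Salo.
Monotonicity and enclosure methods for the $p$-Laplace equation.
\emph{SIAM J. Appl. Math.}, 78(2):742--758, 2018. arXiv:1703.02814.

\bibitem{BKS}
T.~Brander, M.~Kar, and M.~Salo.
Enclosure method for the $p$-Laplace equation.
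\emph{Inverse Problems}, 31(4):045001, 2015.

\bibitem{CF}
C.~I. C\^arstea and A.~Feizmohammadi.
Two uniqueness results in the inverse boundary value problem for the weighted $p$-Laplace equation.
\emph{Forum Math. Sigma}, 2025.

\bibitem{Ikehata}
M.~Ikehata.
Reconstruction of the support function for inclusion from boundary measurements.
\emph{J. Inverse Ill-Posed Probl.}, 8(4):367--378, 2000.

\bibitem{QXZZ}
D.~Qiu, X.~Xu, Y.~Zhao, and T.~Zhou.
On an inverse boundary value problem for the weighted $p$-Laplace equation.
Preprint, arXiv:2612.07881, 2026.

\bibitem{SZ}
M.~Salo and X.~Zhong.
An inverse problem for the $p$-Laplacian: boundary determination.
\emph{SIAM J. Math. Anal.}, 44(4):2474--2495, 2012.

\bibitem{Wolff}
T.~H. Wolff.
Gap series constructions for the $p$-Laplacian.
\emph{J. Anal. Math.}, 102:371--394, 2007.

\end{thebibliography}

\end{document}
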